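\documentclass[11pt,onecolumn,draftcls]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{assumption}{Assumption}
\newtheorem{definitn}{Definition}
\newtheorem{remrk}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{problem}{Problem}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{The Exact CSI Feedback Cost of Interference Alignment in MIMO Cellular Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

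\begin{abstract}
Interference alignment (IA) relies on accurate channel state information (CSI) at the transmitters. For $G$ cells with $K$ mobiles each and antenna numbers proportional to $GK$, the optimized CSI filtering scheme of Rao and Lau feeds back $\Theta(G^4K^3)\log P$ bits at SNR $P$. We determine how many bits are necessary, minimizing over all feedback protocols and all linear precoders without symbol extension. If the mobiles have $M$ antennas, then $S$ degrees of freedom (DoF) cost exactly $S(S-M)\log P+o(\log P)$ bits, for every integer $S\ge M$ that IA can support with perfect CSI. Between integers the cost is the linear interpolation, and no larger DoF is attainable. The minimum does not depend on the number of base station antennas, and it is $\Theta(G^2K^2)\log P$ in the regime above. It is achieved by an interactive protocol in which the mobiles describe their channels only coarsely and then report small alignment residuals. The lower bound holds for arbitrary quantizers, scheduling and power control, even if the base stations share all user data and one encoder sees all channels.
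\end{abstract}

\section{Introduction}

Interference alignment (IA) \cite{CJ,GCJ} removes multiuser interference by linear precoding. The unwanted streams are made to overlap at each receiver, which leaves a clean subspace for the wanted ones. The precoders depend on the channel state information (CSI) of the whole network, and they must become more accurate as the SNR $P$ grows if the degrees of freedom (DoF) are to be kept. With digital feedback this costs $D\log P$ bits per channel realization. The coefficient $D$ largely decides whether IA is affordable.

A series of works has reduced $D$. Following the analysis of the broadcast channel in \cite{Jindal,RJ}, the schemes in \cite{TB,KV} quantize the direction of every link. Rezaee and Guillaud \cite{RG} quantize only the row space of the interfering channels. Other schemes omit part of the CSI \cite{SHT,dKG,RRL}, or pass it from node to node when the alignment problem has a closed-form solution \cite{Cho}. For MIMO cellular networks, Rao and Lau \cite{RL} asked for the least feedback that supports a prescribed DoF. They introduced the \emph{feedback dimension} and minimized it asymptotically over a parametrized family of CSI filters. For $G$ cells with $K$ mobile stations (MSs) each, and antenna numbers proportional to $GK$, their optimum has order $G^4K^3$.

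The lower bound in \cite{RL} applies only to that family of filters. Other converse results, such as \cite{BK,DJ}, are derived for the broadcast channel and do not identify the cost of alignment. To our knowledge, the minimum feedback for IA in a general MIMO cellular network has not been determined. Three difficulties stand in the way.
\begin{itemize}
\item \textbf{The CSI Is Distributed:} An alignment solution depends on all the channels, and each MS sees only its own. An MS cannot tell in advance which part of its CSI will matter.
\item \textbf{The Feedback Is Arbitrary:} A lower bound must cover quantizers with no geometric structure, and protocols in which one MS reacts to what the others have said.
\item \textbf{The Precoders Are Arbitrary:} The base stations (BSs) may schedule users, use many power levels and choose nearly parallel beams, all depending on the feedback. Counting the equations of exact alignment says nothing about such strategies.
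\end{itemize}

In this paper we resolve these difficulties and obtain the whole tradeoff. Let $M$ be the number of antennas per MS, and let $S_{\max}$ be the largest total number of streams that IA supports with perfect CSI. Theorem \ref{thm:main} shows that the least feedback dimension for a sum DoF of $S$ is
\begin{equation}
D^*(S)=S(S-M)^+,\qquad S=0,1,\dots,S_{\max},\label{eq:intro}
\end{equation}
with linear interpolation between integers. In the regime of \cite{RL} this has order $G^2K^2$. For the network simulated there it equals $12$, compared with $114$. The lower bound also holds for fully cooperating BSs. Thus, wherever IA is feasible, it needs no more feedback than joint transmission from all BSs at the same DoF.

The protocol that achieves (\ref{eq:intro}) is a quantized Newton iteration. It builds on the Jacobian approach to IA feasibility \cite{BCT,GBS,RLW} and on Newton methods for IA \cite{GLS}. Sending successive corrections to save bits is a known idea in distributed optimization \cite{TL,Ghadiri}. The new point is that the corrections can be compressed to exactly $S(S-M)$ complex numbers, and that no protocol does better. The converse combines a singular value estimate, in the spirit of the outage analysis in \cite{ZT}, with a counting inequality that couples the MSs at each power level.

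The scope is that of \cite{RL}: linear precoding without symbol extension, with interference treated as noise. Example \ref{ex:ext} shows that (\ref{eq:intro}) does not extend to all codes. Unlike the schemes in \cite{RL}, our protocol uses several rounds. For a fixed number of rounds we give an upper bound, not the exact optimum.

\textit{Notations}: Logarithms are in base 2, $a^+=\max(a,0)$ and $\log^+a=(\log a)^+$. The symbols $(\cdot)^\dagger$, $\|\cdot\|$ and $|\cdot|$ denote the conjugate transpose, the operator norm and the Euclidean norm. Eigenvalues $\lambda_1(\cdot)\ge\lambda_2(\cdot)\ge\cdots$ are listed in decreasing order, and $\preceq$ is the positive semidefinite (PSD) order. Constants $C$ may change from line to line and never depend on $P$.

\section{System Model}

\subsection{MIMO Cellular Networks}

There are $G$ BSs with $N$ antennas each. Every BS serves $K$ MSs with $M$ antennas each. We index the $GK$ MSs by $u$ and write $i(u)$ for the serving BS. The channel from BS $i$ to MS $u$ is $\bH_{u,i}\in\C^{M\times N}$. Put $\bH_u=[\bH_{u,1}\ \cdots\ \bH_{u,G}]$ and $\bH=(\bH_u)_u$. MS $u$ receives
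\[
\mathbf y_u=\bH_u\sum_v\mathbf x_v+\mathbf n_u,\qquad \mathbf n_u\sim\mathcal{CN}(\mathbf 0,\bI_M).
\]
The signals $\mathbf x_v\sim\mathcal{CN}(\mathbf 0,\bQ_v)$ are independent. The $GN\times GN$ covariance $\bQ_v$ vanishes outside the diagonal block of BS $i(v)$ and is otherwise arbitrary. Write $\bQ=\sum_v\bQ_v$ and $\bQ_{-u}=\bQ-\bQ_u$. With the best linear receiver, the rate of MS $u$ is
\begin{equation}
R_u=\log\det(\bI+\bH_u\bQ\bH_u^\dagger)-\log\det(\bI+\bH_u\bQ_{-u}\bH_u^\dagger)\ \ge 0.\label{eq:rate}
\end{equation}
The network throughput is $R=\sum_u\E R_u$. The case $K=1$ is the MIMO interference channel, and $G=1$ is the MIMO broadcast channel.

\begin{assumption}[Channel Knowledge]
All channel entries are independent $\mathcal{CN}(0,1)$ variables. MS $u$ observes $\bH_u$. Feedback is error-free and is shared among the BSs over the backhaul.
\end{assumption}

\subsection{CSI Feedback Protocols and Feedback Cost}

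\begin{definitn}[Feedback Protocol]\label{def:prot}
A protocol runs for finitely many rounds. In each round, MS $u$ sends a binary string that depends on $\bH_u$ and on the earlier broadcasts. The BSs then broadcast a string that depends on the uplink strings received so far. All nodes may use a common random seed $\omega$ independent of $\bH$. For each $\omega$, the possible concatenations $\Omega$ of all uplink strings form a prefix-free set. Finally, the BSs choose $\{\bQ_u\}$ as a function of $(\Omega,\omega)$, subject to $\E\tr\bQ\le GP$. The \emph{feedback cost} $B$ is the expected length of $\Omega$.
\end{definitn}

\begin{definitn}[Minimum Feedback Dimension]
A family of protocols indexed by $P$ \emph{attains} $(S,D)$ if
\[
\liminf_{P\to\infty}\frac{R}{\log P}\ge S,\qquad\limsup_{P\to\infty}\frac{B}{\log P}\le D.
\]
$D^*(S)$ is the infimum of such $D$, and is $\infty$ if there is none.
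\end{definitn}

\begin{remrk}[Relation to CSI Filtering]
A CSI filter of feedback dimension $D$ in the sense of \cite{RL}, followed by a quantizer, is a one-round protocol with $D\log P$ bits \cite[Thm.~5]{RL}. So $D^*$ is measured in the same units as the feedback dimension there.
\end{remrk}

\subsection{Interference Alignment and Problem Formulation}

\begin{definitn}[Feasible Stream Allocation]
A tuple $(d_u)$ of nonnegative integers is \emph{feasible} if, for almost every $\bH$, there are precoders $\bV_u\in\C^{N\times d_u}$ and decorrelators $\bU_u\in\C^{M\times d_u}$ with
\begin{equation}
\rank(\bU_u^\dagger\bH_{u,i(u)}\bV_u)=d_u,\qquad \bU_u^\dagger\bH_{u,i(v)}\bV_v=\mathbf 0\quad(v\ne u).\label{eq:IA}
\end{equation}
Its \emph{total} is $\sum_ud_u$. The largest total of a feasible allocation is $S_{\max}$.
\end{definitn}

Every integer from $0$ to $S_{\max}$ is the total of a feasible allocation. Indeed, we can normalize $\bU_u^\dagger\bH_{u,i(u)}\bV_u=\bI$ and then delete a column of $\bU_u$ together with the matching column of $\bV_u$.

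\begin{problem}[Feedback Dimension Minimization]\label{prob}
Find $D^*(S)$ for every $S\ge0$.
\end{problem}

\begin{example}[Three Cells]
Let $G=3$, $K=1$ and $M=N=2$, with one stream per MS. The interference at MS 1 is aligned when $\det[\bH_{1,2}\bV_2,\ \bH_{1,3}\bV_3]=0$. Row space feedback \cite{RG} takes four complex numbers from each MS. Suppose, however, that the BSs already have a rough solution. To improve it, they need from MS 1 only the current value of this determinant, which is one number. We will see that $D^*(3)=3$.
\end{example}

\section{Interference Alignment with Interactive CSI Feedback}\label{sec:ach}

Throughout this section, $(d_u)$ is a feasible allocation with total $S>M$. We call MS $u$ \emph{active} if $d_u\ge1$.

\subsection{IA Constraints in Residual Form}

Pad each $\bV_u$ with zero rows to height $GN$, and place the results side by side in $\bV\in\C^{GN\times S}$. Such matrices form a linear space $\mathcal V$. Let $\bV_{-u}$ be $\bV$ without the columns of MS $u$. The interference at an active MS is described by
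\[
\bJ_u=\bH_u\bV_{-u}\in\C^{M\times(S-d_u)},
\]
and alignment requires $\rank\bJ_u\le M-d_u$.

A \emph{pivot pattern} $\pi$ selects $M-d_u$ rows and $M-d_u$ columns of each $\bJ_u$. Moving them to the front, we define the \emph{residual} of MS $u$ as a Schur complement:
\begin{equation}
\bJ_u=\begin{bmatrix}\bJ^{11}_u&\bJ^{12}_u\\ \bJ^{21}_u&\bJ^{22}_u\end{bmatrix},\qquad
\Phi_u=\bJ^{22}_u-\bJ^{21}_u(\bJ^{11}_u)^{-1}\bJ^{12}_u\in\C^{d_u\times(S-M)}.\label{eq:schur}
\end{equation}
If $d_u=M$, this means $\Phi_u=\bJ_u$. The residual $\Phi_u$ depends only on $\bH_u$ and $\bV$, so MS $u$ can compute it. Together the residuals form a vector $\Phi(\bH,\bV)\in\C^\nu$, where
\[
\nu=\sum_ud_u(S-M)=S(S-M).
\]
The map $\Phi$ is holomorphic on the open set $\mathcal O_\pi$ of pairs $(\bH,\bV)$ such that $\rank\bV=S$ and, for all active $u$, $\bJ_u^{11}$ is invertible and $\rank\bH_u\bV=M$.

\begin{lemma}[Regular IA Solutions]\label{lem:reg}
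For almost every $\bH$ there are $\pi$ and $\bV$ such that $(\bH,\bV)\in\mathcal O_\pi$, $\Phi(\bH,\bV)=\mathbf 0$, and the derivative $\partial_\bV\Phi:\mathcal V\to\C^\nu$ at this point is onto.
\end{lemma}

\begin{IEEEproof}
Let $\mathcal Y$ be the set of triples $(\bH,\bV,(\bW_u))$ in which $\bV\in\mathcal V$ has rank $S$, each $\bW_u\in\C^{d_u\times M}$ has rank $d_u$, and $\bW_u\bH_u\bV_{-u}=\mathbf 0$ for all active $u$. For fixed $(\bV,\bW)$ these are linear equations in $\bH$ of constant rank. So $\mathcal Y$ is a vector bundle over a Zariski open set of pairs $(\bV,\bW)$, and is irreducible.

A solution of (\ref{eq:IA}) gives a point of $\mathcal Y$ with $\bW_u=\bU_u^\dagger$. Here $\rank\bV=S$ because stacking the matrices $\bW_u\bH_u\bV$ gives an invertible matrix. By feasibility, the projection of $\mathcal Y$ to $\bH$ is dominant.

Let $\mathcal Y^\circ\subseteq\mathcal Y$ be the Zariski open subset on which $\rank\bJ_u=M-d_u$ and $\rank\bH_u\bV=M$ for all active $u$. It is nonempty. Indeed, $\bH_u\bV$ can be any $M\times S$ matrix, so we can make the columns of $\bJ_u$ span $\ker\bW_u$ and let the other $d_u$ columns span a complement. Hence $\mathcal Y^\circ$ is dense in $\mathcal Y$. By Chevalley's theorem its projection contains almost every $\bH$. Each of its points gives a zero of $\Phi$ in some $\mathcal O_\pi$.

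On $\mathcal O_\pi$ the derivative $\partial_\bH\Phi$ is onto, because changing $\bH_u$ can change $\bJ_u^{22}$ arbitrarily while the other blocks stay fixed. So the zero set $\mathcal Z_\pi$ of $\Phi$ is a manifold. By Sard's theorem, almost every $\bH$ is a regular value of the projection from $\mathcal Z_\pi$, for each of the finitely many $\pi$. At a point of $\mathcal Z_\pi$ over such a value, every $\dot\bH$ admits a $\dot\bV$ with $\partial_\bH\Phi(\dot\bH)+\partial_\bV\Phi(\dot\bV)=\mathbf 0$. Thus the image of $\partial_\bV\Phi$ contains that of $\partial_\bH\Phi$, which is $\C^\nu$.
\end{IEEEproof}

\subsection{Feedback Protocol and Transceiver Design}

We first fix finitely many local coordinate systems, so that the constants below are uniform. Take $(\bH^0,\bV^0,\pi)$ as in Lemma \ref{lem:reg}, and let $\Gamma:\C^\nu\to\mathcal V$ be a linear right inverse of $\partial_\bV\Phi$ at that point. Define
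\[
\bff(\bH,\bz)=\Phi(\bH,\bV^0+\Gamma\bz),\qquad\bz\in\C^\nu.
\]
Then $\bff(\bH^0,\mathbf 0)=\mathbf 0$ and $\partial_\bz\bff(\bH^0,\mathbf 0)=\bI$. By continuity there are $b>0$ and an open ball $\mathcal N$ centred at $\bH^0$ with the following property, where $a\mathcal N$ denotes the concentric ball of $a$ times the radius. For all $\bH$ in the closure of $2\mathcal N$ and all $|\bz|\le2b$,
\begin{equation}
(\bH,\bV^0+\Gamma\bz)\in\mathcal O_\pi,\qquad\|\partial_\bz\bff(\bH,\bz)-\bI\|\le\tfrac12,\qquad|\bff(\bH,\mathbf 0)|\le\tfrac b2.\label{eq:chart}
\end{equation}
For such $\bH$, the map $\bz\mapsto\bz-\bff(\bH,\bz)$ is a contraction of $\{|\bz|\le b\}$. So $\bff(\bH,\cdot)$ has exactly one zero in that ball. We call these data a \emph{chart}.

The balls $\mathcal N$ cover almost every $\bH$, and countably many of them have the same union. Given $\epsilon>0$, fix a finite list of charts whose balls cover a set of probability at least $1-\epsilon$. Also fix a number of rounds $L\ge1$, and put $\eta=P^{-1/(2L)}$. Rounding a complex number means rounding its real and imaginary parts.

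\medskip
\textit{Algorithm 1 (Interactive Residual Feedback):}
\begin{itemize}
\item \textbf{Step 1} (\emph{Coarse CSI, Round 1}): Each MS rounds the entries of $\bH_u$ to multiples of $\eta$ and sends the result $\hat\bH_u$. It sends an overflow symbol instead if an entry lies outside a fixed bounded range that covers all the balls $2\mathcal N$.
\item \textbf{Step 2} (\emph{Initialization}): The BSs select the first chart with $\hat\bH\in\frac32\mathcal N$. If there is none, or there is an overflow, they stop and stay silent. Otherwise they compute the zero $\bz_1$ of $\bff(\hat\bH,\cdot)$ and the matrix $\mathbf F=\partial_\bz\bff(\hat\bH,\bz_1)$.
\item \textbf{Step 3} (\emph{Residual Feedback, Rounds $2,\dots,L$}): For $t=1,\dots,L-1$, each active MS computes its residual at $\bV^0+\Gamma\bz_t$, rounds it to multiples of $\eta^{t+1}$, and sends it. With $\hat\bff_t$ the vector of these reports, the BSs set
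\[
\bz_{t+1}=\bz_t-\mathbf F^{-1}\hat\bff_t.
\]
\item \textbf{Step 4} (\emph{Transmission}): The BSs use $\bV=\bV^0+\Gamma\bz_L$ with power $\gamma P$ per column. The constant $\gamma>0$ is small enough that no BS exceeds power $P$.
\end{itemize}
After each round the BSs rebroadcast the uplink strings. Every MS can therefore reproduce $\bz_t$ and $\bV$, and the downlink carries no more bits than the uplink.

\subsection{Feedback Cost and Throughput}

\begin{thm}[Performance of Interactive IA]\label{thm:ach}
Fix $\epsilon>0$ and $L\ge1$. There is a constant $C$ such that, for all large $P$, Algorithm 1 feeds back at most $D_L\log P+C$ bits, where
\begin{equation}
D_L=\Big(1-\frac1L\Big)S(S-M)+\frac{G^2KMN}{L}.\label{eq:DL}
\end{equation}
With probability at least $1-\epsilon$, it gives $R_u\ge d_u\log P-C$ for all $u$.
\end{thm}

\begin{IEEEproof}
In the absence of overflow, $|\hat\bH-\bH|\le C\eta$. For small $\eta$, a chart is therefore selected whenever $\bH$ lies in one of the listed balls $\mathcal N$. This has probability at least $1-\epsilon$. Whenever a chart is selected, $\bH\in2\mathcal N$.

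On the compact convex domain in (\ref{eq:chart}), both $\bff$ and $\partial_\bz\bff$ are Lipschitz. Also $\|\mathbf F^{-1}\|\le2$. We claim that there are constants $c_t$, independent of $P$ and $\bH$, such that for small $\eta$
\begin{equation}
|\bff(\bH,\bz_t)|\le c_t\eta^t,\qquad|\bz_t-\bz_1|\le c_t\eta\qquad(1\le t\le L).\label{eq:ind}
\end{equation}
For $t=1$ this follows from $\bff(\hat\bH,\bz_1)=\mathbf 0$.

Assume (\ref{eq:ind}) for some $t<L$. The rounding error is $|\hat\bff_t-\bff(\bH,\bz_t)|\le C\eta^{t+1}$, so $|\bz_{t+1}-\bz_t|\le C\eta^t$. The segment from $\bz_t$ to $\bz_{t+1}$ thus stays within $C\eta$ of $\bz_1$, and inside $\{|\bz|\le2b\}$ for small $\eta$. On this segment $\|\partial_\bz\bff(\bH,\bz)-\mathbf F\|\le C\eta$. Consequently
\[
|\bff(\bH,\bz_{t+1})|\le|\bff(\bH,\bz_t)+\mathbf F(\bz_{t+1}-\bz_t)|+C\eta^{t+1}
=|\bff(\bH,\bz_t)-\hat\bff_t|+C\eta^{t+1}\le C\eta^{t+1}.
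\]
This proves the claim.

Round 1 describes $G^2KMN$ complex numbers, each with $2\log(1/\eta)+O(1)$ bits. By (\ref{eq:ind}), each later round describes $\nu$ complex numbers of modulus at most $c_t\eta^t$ with step $\eta^{t+1}$. These also take $2\log(1/\eta)+O(1)$ bits each. Since $2\log(1/\eta)=(\log P)/L$, the total is $D_L\log P+O(1)$.

At the end, $|\Phi(\bH,\bV)|\le c_LP^{-1/2}$. By (\ref{eq:schur}), $\bJ_u$ becomes a matrix of rank $M-d_u$ when $\Phi_u$ is subtracted from its lower right block. So $d_u$ of the $M$ eigenvalues of $\bJ_u\bJ_u^\dagger$ are at most $c_L^2/P$, and the others are bounded. The second term of (\ref{eq:rate}) is then at most $(M-d_u)\log P+C$. By (\ref{eq:chart}) and compactness, the $M$ singular values of $\bH_u\bV$ are bounded away from zero. So the first term is at least $M\log P-C$.
\end{IEEEproof}

\begin{remrk}[Interpretation of Theorem \ref{thm:ach}]
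The full CSI enters only through the approximate Jacobian $\mathbf F$. Its accuracy sets the gain per round, but does not limit the final accuracy. The part of the interference that the decorrelator can absorb is removed by the Schur complement and is never reported.
\end{remrk}

\section{Lower Bound on the CSI Feedback Cost}\label{sec:conv}

In this section the matrices $\bQ_u$ may be arbitrary PSD matrices, so the BSs may cooperate fully. Constants depend only on $G,K,M,N$, and on the integer $j$ in Theorem \ref{thm:conv}.

For a PSD matrix $\bA$ and a \emph{level} $x\ge0$, let $n_x(\bA)$ be the number of eigenvalues of $\bA$ larger than $2^x$. If $\bA$ is $M\times M$, then
\begin{equation}
0\le\log\det(\bI+\bA)-\int_0^\infty n_x(\bA)\,dx\le M.\label{eq:layer}
\end{equation}
We bound the feedback cost and the rate level by level.

\subsection{Cost of Suppressing the Interference at One MS}

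Matrices of size $M\times s$ and rank $\sigma$ have codimension $(M-\sigma)(s-\sigma)$. The next lemma shows that the feedback must pay this codimension at every level. For $\mathbf X\in\C^{M\times GN}$ and a PSD matrix $\bA$, define
\[
\Psi(\mathbf X,\bA)=\int_0^\infty\big(M-n_x(\mathbf X\bA\mathbf X^\dagger)\big)\big(n_x(\bA)-n_x(\mathbf X\bA\mathbf X^\dagger)\big)\,dx.
\]

\begin{lemma}[Information Cost of Rank Reduction]\label{lem:cost}
Let $\mathbf X$ have independent $\mathcal{CN}(0,1)$ entries. Let $\bA$ be a function of a random variable $\Theta$, with $\E\tr\bA\le GP$ and $P\ge4$. Then
\[
\E\Psi(\mathbf X,\bA)\le I(\mathbf X;\Theta)+C\log\log P.
\]
\end{lemma}

\begin{IEEEproof}
Put $\alpha_l=\log^+\lambda_l(\bA)$ and $x_m=\log^+\lambda_m(\mathbf X\bA\mathbf X^\dagger)$. Writing the counts as sums of indicators gives $\Psi=\psi(x_1,\dots,x_M)$, where
\[
\psi(y_1,\dots,y_M)=\sum_{m,l}(\alpha_l-y_m)^+-\sum_{k<m}(y_k-y_m).
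\]
We first prove that, for deterministic $\bA$ and integers $y_1\ge\dots\ge y_M\ge0$,
\begin{equation}
\Pr\big\{\lambda_m(\mathbf X\bA\mathbf X^\dagger)\le2^{y_m}\text{ for all }m\big\}\le C\,2^{-\psi(y)}.\label{eq:small}
\end{equation}

Apply Gram--Schmidt orthogonalization to the rows of $\mathbf X\bA^{1/2}$, always taking next a row with the largest remaining component. In this order the rows are
\begin{equation}
\mathbf b_m=\mathbf q_m+\sum_{k<m}\beta_{mk}\mathbf q_k,\qquad|\beta_{mk}|\le1,\label{eq:gs}
\end{equation}
where the $\mathbf q_m$ are orthogonal and have nonincreasing norms. A unit triangular matrix with entries of modulus at most one has an inverse of norm at most $C$. So the $m$-th singular value of the first $m$ rows is at least $|\mathbf q_m|/C$. It is also at most the $m$-th singular value of $\mathbf X\bA^{1/2}$. On the event in (\ref{eq:small}) we therefore have
\begin{equation}
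|\mathbf q_m|\le C\,2^{y_m/2}\qquad(1\le m\le M).\label{eq:q}
\end{equation}

It suffices to bound the probability of (\ref{eq:gs}) and (\ref{eq:q}) for each of the $M!$ fixed orders of the rows. The rows are independent. Condition on the first $m-1$ rows, which determine $\mathbf q_1,\dots,\mathbf q_{m-1}$, and suppose that they satisfy these conditions. Round each $\beta_{mk}$ to a grid of step $2^{(y_m-y_k)/2}$. This shows that $\mathbf b_m$ must lie in one of at most $C\prod_{k<m}2^{y_k-y_m}$ given balls of radius $C2^{y_m/2}$.

In an eigenbasis of $\bA$, the coordinates of $\mathbf b_m$ are independent with laws $\mathcal{CN}(0,\lambda_l(\bA))$. Each of these balls thus has probability at most
\[
\prod_l\min\{1,\,C2^{y_m}/\lambda_l(\bA)\}\le C\,2^{-\sum_l(\alpha_l-y_m)^+}.
\]
Multiplying over $m$ proves (\ref{eq:small}).

Now take $y_m=\lceil x_m\rceil$, so that $|\Psi-\psi(y)|\le C$. Define $\Psi'=\Psi-2\sum_m\log(1+y_m)$. For deterministic $\bA$, (\ref{eq:small}) gives
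\[
\E\,2^{\Psi'}\le C\sum_y\prod_m(1+y_m)^{-2}\le C.
\]
The Donsker--Varadhan inequality states that $\E_\mu g\le D_{\rm KL}(\mu\|\mu_0)+\log\E_{\mu_0}2^g$. Apply it with $g=\Psi'$, with $\mu$ the law of $\mathbf X$ given $\Theta$, and with $\mu_0$ the Gaussian law. Averaging over $\Theta$ gives $\E\Psi'\le I(\mathbf X;\Theta)+C$.

Finally, $y_m\le1+\log^+\|\mathbf X\|^2+\log^+\tr\bA$, so $\E y_m\le\log P+C$. Jensen's inequality gives $\E\log(1+y_m)\le C\log\log P$.
\end{IEEEproof}

\subsection{Coupling Between the MSs}

Fix $\bH$ and $\{\bQ_u\}$. At level $x$, define the integers
\[
s=n_x(\bQ),\quad s_u=n_x(\bQ_{-u}),\quad\rho_u=n_x(\bH_u\bQ\bH_u^\dagger),\quad\sigma_u=n_x(\bH_u\bQ_{-u}\bH_u^\dagger).
\]
Put $\delta_u=\rho_u-\sigma_u\ge0$ and $\Delta=\sum_u\delta_u$. We may think of $\delta_u$ as the number of streams that MS $u$ receives at this level. Let
\[
h=\max\{1,\max_u\|\bH_u\|^2\},\qquad x_{\max}=\log h+\log^+\tr\bQ.
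\]
All the counts vanish above $x_{\max}$. By (\ref{eq:rate}) and (\ref{eq:layer}),
\begin{equation}
\sum_uR_u\le\int_0^{x_{\max}}\Delta\,dx+GKM.\label{eq:sumrate}
\end{equation}

Call a level $x$ \emph{$\Lambda$-clear} if none of the $3GK+1$ matrices above has an eigenvalue in $[2^x/\Lambda,\,2^x\Lambda]$. The levels that are not $\Lambda$-clear have total length at most $C\log\Lambda$. Put $N_0=\max(M,GN)$.

\begin{lemma}[Stream Counting at One Level]\label{lem:count}
Let $x$ be $\Lambda$-clear, with $\Lambda\ge4GKN_0h$. Then
\begin{equation}
\sum_u(M-\sigma_u)(s_u-\sigma_u)\ge\Delta(\Delta-M).\label{eq:count}
\end{equation}
If the BSs do not cooperate and $\bQ^{(i)}$ is the $i$-th diagonal block of $\bQ$, then also
\begin{equation}
\sum_{u:\,i(u)=i}\delta_u\le n_x(\bQ^{(i)})\qquad\text{for every }i.\label{eq:cell}
\end{equation}
\end{lemma}

\begin{IEEEproof}
Let $\tau=2^x$, $e=N_0h/\Lambda$ and $\theta_t(\bA)=\tr[\bA(t\bI+\bA)^{-1}]$. For each of the matrices above, clearness gives
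\begin{equation}
|\theta_t(\bA)-n_x(\bA)|\le e\qquad(\tau/h\le t\le\tau).\label{eq:smooth}
\end{equation}
If $\mathbf 0\preceq\bA'\preceq\bA$, then $\theta_\tau(\bA')\ge\tr[\bA'(\tau\bI+\bA)^{-1}]$, and so
\begin{equation}
\theta_\tau(\bA)-\theta_\tau(\bA')\le\tr[(\bA-\bA')(\tau\bI+\bA)^{-1}].\label{eq:diff}
\end{equation}

Put $\mathbf T=(\tau/h)\bI+\bQ$ and $w_u=\tr[\bQ_u\mathbf T^{-1}]$. We have
\[
(\tau\bI+\bQ)^{-1}\preceq\mathbf T^{-1},\qquad\bH_u^\dagger(\tau\bI+\bH_u\bQ\bH_u^\dagger)^{-1}\bH_u\preceq\mathbf T^{-1}.
\]
For the second inequality, note that $\bH_u\mathbf T\bH_u^\dagger\preceq\tau\bI+\bH_u\bQ\bH_u^\dagger$. Hence $(\tau\bI+\bH_u\bQ\bH_u^\dagger)^{-1/2}\bH_u\mathbf T^{1/2}$ has norm at most one, and so does its adjoint.

Apply (\ref{eq:diff}) to the pair $\bQ_{-u}\preceq\bQ$, and then to the pair $\bH_u\bQ_{-u}\bH_u^\dagger\preceq\bH_u\bQ\bH_u^\dagger$. With (\ref{eq:smooth}) this gives
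\[
a_u:=\max\{s-s_u,\ \delta_u\}\le w_u+2e.
\]
Moreover, $\sum_uw_u=\theta_{\tau/h}(\bQ)\le s+e$. Since $(2GK+1)e<1$ and the $a_u$ are integers,
\begin{equation}
\sum_ua_u\le s.\label{eq:au}
\end{equation}
Without cooperation, the $w_u$ of cell $i$ sum to $\theta_{\tau/h}(\bQ^{(i)})$, and the eigenvalues of $\bQ^{(i)}$ are among those of $\bQ$. The same argument then gives (\ref{eq:cell}).

By (\ref{eq:au}), $s_u\ge s-a_u\ge\sum_{v\ne u}a_v\ge\Delta-\delta_u$. Also $\sigma_u\le M-\delta_u$, because $\rho_u\le M$. Therefore
\[
M-\sigma_u\ge\delta_u,\qquad s_u-\sigma_u\ge\Delta-M.
\]
Finally $s_u\ge\sigma_u$, because $\lambda_m(\bH_u\bQ_{-u}\bH_u^\dagger)\le h\lambda_m(\bQ_{-u})$ and $\bQ_{-u}$ has no eigenvalue in $[\tau/h,\tau]$. So the $u$-th term of (\ref{eq:count}) is at least $\delta_u(\Delta-M)^+$. Summing over $u$ completes the proof.
\end{IEEEproof}

\subsection{Bound on the Number of Feedback Bits}

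\begin{thm}[Feedback Converse]\label{thm:conv}
Let $j\ge M$ be an integer and let $P\ge4$. Every protocol, with or without BS cooperation, satisfies
\begin{equation}
B\ge(2j+1-M)R-j(j+1)\log P-C\log\log P.\label{eq:conv}
\end{equation}
\end{thm}

\begin{IEEEproof}
Take $\Lambda=4GKN_0h$. Since $\Delta$ is an integer, $(\Delta-j)(\Delta-j-1)\ge0$. Equivalently,
\[
\Delta(\Delta-M)\ge(2j+1-M)\Delta-j(j+1).
\]
At clear levels we combine this with (\ref{eq:count}). The other levels have total length at most $C(1+\log h)$, and all the counts are bounded there. Integrating over $[0,x_{\max}]$ and using (\ref{eq:sumrate}) gives
\[
\sum_u\Psi(\bH_u,\bQ_{-u})\ge(2j+1-M)\sum_uR_u-j(j+1)x_{\max}-C(1+\log h).
\]
We have $\E\log h\le C$ and $\E x_{\max}\le\log P+C$. Take expectations, and apply Lemma \ref{lem:cost} to each MS with $\Theta=(\Omega,\omega)$. The right side of (\ref{eq:conv}) is then at most $\sum_uI(\bH_u;\Theta)$. Because the $\bH_u$ and $\omega$ are independent and $\Omega$ is prefix-free,
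\[
\sum_uI(\bH_u;\Theta)\le I(\bH;\Theta)=I(\bH;\Omega\mid\omega)\le H(\Omega\mid\omega)\le B.
\]
\end{IEEEproof}

\begin{remrk}[Interpretation of Theorem \ref{thm:conv}]
The proof uses the protocol only through $I(\bH;\Theta)\le B$. The bound therefore also applies to a single encoder that sees all channels. Algorithm 1 will match it although the CSI is distributed and the BSs share no user data.
\end{remrk}

\section{Optimal Tradeoff Between DoF and CSI Feedback Dimension}

\subsection{Largest Attainable DoF}

We return to non-cooperating BSs. To locate the end of the tradeoff curve, we show that general covariances cannot give more than $S_{\max}$ DoF. The proof uses the two-stage precoding structure of \cite{SHT,RL}.

\begin{lemma}[Maximum Sum DoF]\label{lem:max}
Every family of protocols satisfies $\limsup_{P\to\infty}R/\log P\le S_{\max}$.
\end{lemma}

\begin{IEEEproof}
Call an allocation $(d_u)$ \emph{aligned at} $\bH$ if there are subspaces $\mathcal T_i\subseteq\C^N$ of dimension $\sum_{i(u)=i}d_u$ such that
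\[
\dim\sum_{i\ne i(u)}\bH_{u,i}\mathcal T_i\le M-d_u\qquad\text{for all }u.
\]
This condition involves only the inter-cell channels. It is Zariski closed in $\bH$, because Grassmannians are projective. So it holds either on a null set or for all $\bH$.

In the second case the allocation is feasible. For fixed inter-cell channels, choose orthonormal bases $\mathbf T_i$ of $\mathcal T_i$, and choose $\bU_u$ with $d_u$ orthonormal columns orthogonal to the inter-cell interference. Stacking the matrices $\bU_u^\dagger\bH_{u,i}\mathbf T_i$ over the MSs of cell $i$ gives a square matrix with independent Gaussian entries. It is invertible almost surely, and $\mathbf T_i$ times its inverse supplies precoders satisfying (\ref{eq:IA}). There are finitely many allocations with $d_u\le M$. Hence, for almost every $\bH$, each allocation aligned at $\bH$ has total at most $S_{\max}$.

Fix such an $\bH$. We claim that for some $\Lambda$, and for all choices of $\{\bQ_u\}$, every $\Lambda$-clear level has $\Delta\le S_{\max}$. Otherwise there is a sequence of violations with $\Lambda\to\infty$. Let $\Pi_i$ be the orthogonal projection onto the eigenvectors of $\bQ^{(i)}$ with eigenvalues above $2^x$. Along a subsequence, the $\delta_u$ and $\sigma_u$ are constant and the $\Pi_i$ converge. By (\ref{eq:cell}), $\rank\Pi_i\ge\sum_{i(u)=i}\delta_u$. Furthermore,
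\[
\sum_{i\ne i(u)}\bH_{u,i}\Pi_i\bH_{u,i}^\dagger\preceq2^{-x}\bH_u\bQ_{-u}\bH_u^\dagger,
\]
and the right side has at most $\sigma_u$ eigenvalues above $1/\Lambda$. The limit of the left side thus has rank at most $\sigma_u\le M-\delta_u$. So $(\delta_u)$ is aligned at $\bH$ and has total above $S_{\max}$, a contradiction.

For an integer $m\ge2$, let $\mathcal E_m$ be the set of $\bH$ for which the claim holds with $\Lambda=m$. These sets are semialgebraic and increasing, and $q_m=\Pr(\bH\notin\mathcal E_m)\to0$. By (\ref{eq:sumrate}), $\sum_uR_u\le S_{\max}x_{\max}+C\log m$ on $\mathcal E_m$, and $\sum_uR_u\le GKM(x_{\max}+1)$ everywhere. Jensen's inequality gives $\E[x_{\max};\,\bH\notin\mathcal E_m]\le q_m\log P+C$. Hence
\[
\limsup_{P\to\infty}R/\log P\le S_{\max}+GKMq_m.
\]
Letting $m\to\infty$ proves the lemma.
\end{IEEEproof}

\subsection{Closed-Form Tradeoff}

Let $\varphi_M$ be the piecewise linear function on $[0,\infty)$ that equals $j(j-M)^+$ at each integer $j$. It is convex, and
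\begin{equation}
\varphi_M(S)=\max\Big\{0,\ \max_{j\ge M}\big[(2j+1-M)S-j(j+1)\big]\Big\}.\label{eq:phi}
\end{equation}

\begin{thm}[Solution of Problem \ref{prob}]\label{thm:main}
For all $G,K,M,N$,
\[
D^*(S)=\begin{cases}\varphi_M(S),&0\le S\le S_{\max},\\ \infty,&S>S_{\max}.\end{cases}
\]
For $S\le S_{\max}$ the minimum is attained, and it can be attained with DoF $S/(GK)$ for every MS.
\end{thm}

\begin{IEEEproof}
The lower bounds follow from Theorem \ref{thm:conv}, (\ref{eq:phi}) and Lemma \ref{lem:max}.

For achievability, first let $S\le S_{\max}$ be an integer, and take a feasible allocation with total $S$. If $S\le M$, use a fixed $\bV\in\mathcal V$ of rank $S$ and no feedback. Each $\bH_u\bV$ has rank $S$ almost surely, so MS $u$ obtains $d_u$ DoF by Fatou's lemma.

If $S>M$, apply Theorem \ref{thm:ach} with $\epsilon=1/L$. Since $R_u\ge0$, for each $L$ there is $P_L$ such that
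\[
\E R_u\ge(1-2/L)\,d_u\log P,\qquad B\le(D_L+1/L)\log P\qquad(P\ge P_L).
\]
Choose $P_L$ increasing to infinity, and use the $L$-th protocol for $P_L\le P<P_{L+1}$. Since $D_L\to S(S-M)$, this family attains $(S,\,S(S-M))$.

For noninteger $S$, use the seed to choose between the totals $\lfloor S\rfloor$ and $\lceil S\rceil$ so that the mean is $S$. Randomly relabelling the cells, and the MSs within each cell, equalizes the DoF.
\end{IEEEproof}

We now specialize to the requirement studied in \cite{RL}.

\begin{cor}[Cost of $d$ Streams per MS]\label{cor:d}
If $d$ streams per MS are feasible, the least feedback dimension that gives every MS $d$ DoF is $GKd\,(GKd-M)^+$.
\end{cor}

\begin{IEEEproof}
Apply Theorem \ref{thm:main} with $S=GKd$.
\end{IEEEproof}

\begin{cor}[Scaling with the Network Size]\label{cor:scale}
Fix $K$ and $d$. Let $N=\lfloor C_1KG\rfloor$ and $M=\lfloor C_2KG\rfloor$, where $0<C_1,C_2<d<C_1+C_2$. Then
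\[
\lim_{G\to\infty}\frac{D^*(GKd)}{G^2K^2}=d(d-C_2).
\]
\end{cor}

\begin{IEEEproof}
By \cite{LY}, $d$ streams per MS are feasible when $d$ divides $M$ and $N$, $M\ge d$, $N\ge Kd$ and $M+N\ge(GK+1)d$. For large $G$ these conditions hold after discarding fewer than $d$ antennas at each node. Now apply Corollary \ref{cor:d} to the original network.
\end{IEEEproof}

\begin{remrk}[Interpretation of Corollary \ref{cor:scale}]
In the same regime, the optimum over the filters of \cite[Cor.~2]{RL} is asymptotic to $C_1^{-1}(d-C_1)(d-C_2)^2G^4K^3$. The true minimum is smaller by a factor of order $G^2K$. By (\ref{eq:DL}), a number of rounds of order $G^2K$, independent of the SNR, already gives the optimal order.
\end{remrk}

\subsection{Role of Symbol Extensions}

The next example, a variant of the scheme of Maddah-Ali and Tse \cite{MAT}, shows that Theorem \ref{thm:conv} cannot be extended to precoding across several channel uses.

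\begin{example}[Overheard Combinations]\label{ex:ext}
Let $G=1$, $K=2$ and $N=M+1$, and keep the channel fixed for $2M+1$ uses. Almost surely, the row space of $\bH_u$ contains exactly one vector of the form $\mathbf g_u=(1,c_u,0,\dots,0)$, and $c_1\ne c_2$. Each MS feeds back $c_u$ to accuracy $P^{-1/2}$, so $D=2$.

The BS sends $M$ symbol vectors $\mathbf a_t\in\C^{M+1}$ for MS 1, and then $M$ symbol vectors $\mathbf b_t\in\C^{M+1}$ for MS 2. In the last use it sends the $M$ sums $\mathbf g_2\mathbf a_t+\mathbf g_1\mathbf b_t$ from $M$ antennas. MS 1 has overheard $\mathbf g_1\mathbf b_t$, so it recovers $\mathbf g_2\mathbf a_t$. Together with $\bH_1\mathbf a_t$ this determines $\mathbf a_t$. MS 2 proceeds in the same way. The quantization error adds only noise of bounded power.

The sum DoF is $S=M+M/(2M+1)$. For $M\ge4$ we have $\varphi_M(S)=M(M+1)/(2M+1)>2$.
\end{example}

\section{Numerical Results}

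Table \ref{tab} evaluates Corollary \ref{cor:d} and compares it with the feedback dimensions of earlier one-round schemes. All entries come from closed-form expressions, not from simulation.

\begin{table}[h]
\centering
\caption{Feedback dimension for $d$ DoF per MS}\label{tab}
\begin{tabular}{llcc}
\hline
$(G,K,N,M,d)$&Earlier scheme&Its dimension&Minimum\\
\hline
$(3,2,4,4,1)$&Greedy CSI filter \cite{RL}&$114$&$12$\\
$(2,3,5,3,1)$&Submatrix feedback \cite{RL}&$108$&$18$\\
$(3,1,2,2,1)$&Row space feedback \cite{RG}&$12$&$3$\\
$(5,1,6,6,2)$&Row space feedback \cite{RG}&$540$&$40$\\
$(2,2,3,3,1)$&Fixed outer precoders \cite{SHT,RL}&$4$&$4$\\
$(1,N,N,1,1)$&Zero forcing \cite{Jindal}&$N(N-1)$&$N(N-1)$\\
$(1,N/M,N,M,M)$&Block diagonalization \cite{RJ}&$N(N-M)$&$N(N-M)$\\
\hline
\end{tabular}
\end{table}

In the last three rows the earlier schemes are optimal among all protocols of Definition \ref{def:prot}. In the first four rows the minimum is smaller by a factor between $4$ and $13.5$. For the network in the first row, (\ref{eq:DL}) gives $D_3=104$ and $D_{10}=39.6$, so three rounds already improve on the filter of \cite{RL}.

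\section{Conclusions}

We determined the tradeoff between DoF and CSI feedback for linear precoding without symbol extension in MIMO cellular networks. At every integer sum DoF $S$ that IA supports, the minimum feedback dimension is $S(S-M)^+$. Interactive feedback of alignment residuals attains this value, and BS cooperation cannot reduce it. The exact tradeoff for a fixed number of rounds, and for codes that span several channel uses, is not settled here.

\end{document}
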